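\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Growth of unimodular multipliers of the Fourier algebra. A sharp noncommutative Beurling--Helson theorem}
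\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how slowly the powers of a unimodular multiplier $\phi$ of the Fourier algebra $A(G)$ can grow in the noncommutative directions of a locally compact group $G$. Unless $\phi$ is constant on the cosets of the commutator subgroup of the identity component, $\|M_\phi^n\|\geq c\sqrt n$ for every $n$. This rate is attained on $\SO(3)$. If $G$ is a Lie group and $2d$ is the least positive dimension of a coadjoint orbit, the bound improves to $cn^{d/2}$, and $d/2$ is the exact exponent for the orbits of $M_\phi$. No smoothness of $\phi$ is assumed. The proofs rest on a regularity theorem: every coefficient of every unitary representation of a Lie group has $d/2$ derivatives in $L^2_{\loc}$ along the derived algebra. In particular, $B(G)\subseteq H^{d/2}_{\loc}(G)$ when $G$ is semisimple, and this exponent is best possible.
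\end{abstract}

\section{Introduction}

In 1953 Beurling and Helson \cite{BH} proved that a continuous function $\phi\colon\T\to\T$ whose powers are bounded in the Wiener algebra $A(\T)$ is affine, that is, a constant multiple of a character. Kahane found that non-affine piecewise linear maps satisfy $\|\phi^n\|_{A(\T)}\asymp\log n$, and conjectured that $\|\phi^n\|_{A(\T)}=o(\log n)$ already forces $\phi$ to be affine \cite{Ka62,Ka70}. After partial results by Lebedev \cite{Le}, Konyagin and Shkredov \cite{KS} and Sanders \cite{Sa}, the conjecture has recently been proved by Ohrysko \cite{Oh}. On the circle, then, the threshold is logarithmic.

The same problem can be posed on any locally compact group $G$. A multiplier of the Fourier algebra $A(G)$ is an operator $M_\phi\colon u\mapsto\phi u$, and we call it \emph{unimodular} if $\phi(G)\subseteq\T$. These operators are central to the work of Beltr\'an-Meneu, Galindo and Jord\'a \cite{BGJ} on the dynamics of multipliers, because every recurrent multiplier is unimodular. They prove that contractive unimodular multipliers are affine, and they use the theorem of Kaniuth, Lau and \"Ulger \cite{KLU} that power-bounded unimodular elements of the Fourier--Stieltjes algebra $B(G)$ are piecewise affine. Their examples beyond power boundedness live on Abelian groups. This leaves the noncommutative form of Kahane's problem: how fast must the powers of a non-affine multiplier grow?

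We show that logarithmic growth is an Abelian phenomenon. In the noncommutative directions the growth is at least polynomial, it takes place along the whole sequence of powers, and its least exponent is given by the coadjoint orbits. The notation is collected in Section~\ref{sec:prelim}. Throughout, $G'$ is the closure of the commutator subgroup of the identity component $G_0$.

Theorem A is proved in Subsection~\ref{sub:lc}, apart from its last sentence, which is the case $m=3$ of Proposition~\ref{prop:sphere}.

\begin{theorema}
Let $G$ be a locally compact group and let $\phi$ be a unimodular multiplier of $A(G)$ that is not constant on the cosets of $G'$. There is $g_0\in G$ such that every $u\in A(G)$ with $u(g_0)\neq0$ satisfies
\[
\|M_\phi^nu\|_{A(G)}\geq c\sqrt n\qquad(n\geq1)
\]
for some $c=c(\phi,u)>0$. In particular, $\inf_n\|M_\phi^n\|/\sqrt n>0$. On $\SO(3)$ there is such a multiplier with $\|M_\phi^n\|\asymp\sqrt n$.
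\end{theorema}

Lebedev \cite[Remark 5]{Le} asked whether a non-affine circle map can have a bounded subsequence of powers. Since Theorem A holds for every $n$, the corresponding question has a negative answer whenever $G=G'$.

Now let $G$ be a Lie group with non-Abelian Lie algebra $\fg$. For $\xi\in\fg^*$, let $2d(\xi)$ be the dimension of its coadjoint orbit, and let $d(G)$ be the least positive value of $d(\xi)$. For instance, $d(G)=m-1$ for $\mathrm{SU}(m)$ and $\mathrm{SL}(m,\R)$, and $d(G)=k$ for the Heisenberg group of dimension $2k+1$. The first two assertions of Theorem B are proved in Section~\ref{sec:growth}, and the other two in Section~\ref{sec:sharp}.

\begin{theoremb}
Let $G$ be a Lie group with non-Abelian Lie algebra $\fg$. In assertions 1 and 2, $\phi$ is a unimodular multiplier of $A(G)$, $g_0\in G$, and $u\in A(G)$ satisfies $u(g_0)\neq0$.
\begin{enumerate}
\item Suppose that, for some $Z\in[\fg,\fg]$, the function $t\mapsto\phi(g_0\exp tZ)$ is not constant near $0$. Then $\|M_\phi^nu\|\geq cn^{d(G)/2}$ for all $n\geq1$. Such a point $g_0$ exists unless $\phi$ is constant on the cosets of $G'$.
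\item Suppose that $\phi=e^{i\psi}$ near $g_0$ with $\psi$ of class $C^1$, and let $\xi$ be the differential of $x\mapsto\psi(g_0\exp x)$ at $0$. Then $\|M_\phi^nu\|\geq cn^{d(\xi)/2}$ for all $n\geq1$.
\item Both exponents are optimal on every $G$. For each $\xi\in\fg^*$ with $d(\xi)\geq1$ there is a real $\psi\in C_c^\infty(G)$ with differential $\xi$ at $e$ such that $\phi=e^{i\psi}$ satisfies $\|M_\phi^nu\|\asymp n^{d(\xi)/2}$ for all $u\in A(G)$ with $u(e)\neq0$ and support close enough to $e$.
\item On $\SO(m)$, with $m\geq3$ and $m\neq4,6$, the slowest growth of $\|M_\phi^n\|$ among non-constant unimodular multipliers is exactly $n^{(m-2)/2}$.
\end{enumerate}
\end{theoremb}

For the remaining simple groups, assertion 3 determines the least growth of orbits. We do not know whether the operator norms always attain it.

On an Abelian group, a function in $A(G)$ need not have any Sobolev regularity. The reason for Theorems A and B is that noncommutativity forces a definite amount of it. Given $Z\in\fg$, write $\Delta_tu(g)=u(g\exp tZ)-u(g)$. Theorem C is contained in Theorem~\ref{thm:smooth} and Corollary~\ref{cor:sobsharp}.

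\begin{theoremc}
Let $G$ be a Lie group with non-Abelian Lie algebra $\fg$, and put $d=d(G)$.
\begin{enumerate}
\item If $Z\in[\fg,\fg]$, $K\subseteq G$ is compact and $m>d/2$ is an integer, then
\[
\int_0^1\!\int_K|\Delta_t^mu(g)|^2\,dg\,\frac{dt}{t^{d+1}}\leq C\|u\|_{B(G)}^2\qquad(u\in B(G)).
\]
\item If $\fg=[\fg,\fg]$, then $B(G)\subseteq H^{d/2}_{\loc}(G)$.
\item If $s>d/2$, then $A(G)\not\subseteq H^s_{\loc}(G)$.
\end{enumerate}
\end{theoremc}

Some instances of this smoothing are known. On compact groups it follows from the Peter--Weyl theorem and Weyl's dimension formula, and on the Heisenberg and $ax+b$ groups from the orthogonality relations. Such relations are behind the bounded derivations on Fourier algebras found by Johnson \cite{Jo} and by Choi and Ghandehari \cite{CG}; for the resulting theory of weak amenability see \cite{LLSS,Lo}. A bounded derivation that does not annihilate $\phi$ forces growth of order $\sqrt n$, by a classical argument (compare \cite{BCD}). So cases of Theorem A are implicit in those papers. On simple Lie groups, a local mixing inequality with a small exponent was proved by Boutonnet, Ioana and Salehi Golsefidy \cite{BIS}. To our knowledge, the sharp exponents for general Lie groups in Theorems B and C are new.

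Our proof needs no classification of groups or of representations. We cut a vector into wave packets in the manner of C\'ordoba and Fefferman \cite{CF}. We then use the principle, prominent in the work of Nelson and Venkatesh \cite{NV}, that the coefficient of a vector localized at $\xi\in\fg^*$ is concentrated near the stabilizer of $\xi$. To pass from smoothness to growth we count the turns of $\phi^n$ along dyadic intervals, in the spirit of the degree estimate of Bourgain, Brezis and Nguyen \cite{BBN}.

\section{Preliminaries}\label{sec:prelim}

We write $a\lesssim b$ when $a\leq Cb$ for a constant $C$, and $a\asymp b$ when $a\lesssim b\lesssim a$. Groups carry a left Haar measure, and unitary representations are strongly continuous.

\subsection{The Fourier algebra}

The algebra $B(G)$ consists of the coefficients $u(g)=\ip{\pi(g)v}{w}$ of the unitary representations of $G$. Its norm is the minimum of $\|v\|\|w\|$ over all such expressions. The coefficients of the left regular representation form the closed ideal $A(G)$. We use the following standard facts from \cite{Ey}.
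\begin{enumerate}
\item[(F1)] If $\iota\colon L\to G$ is a continuous homomorphism, $g\in G$ and $u\in B(G)$, then $l\mapsto u(g\iota(l))$ belongs to $B(L)$ and has norm at most $\|u\|_{B(G)}$.
\item[(F2)] If $f\in B(G)$ and $f(g)\neq0$, there is $f_1\in A(G)$ with $ff_1=1$ near $g$.
\item[(F3)] If $G$ is a Lie group, then $C_c^\infty(G)\subseteq A(G)$. By the closed graph theorem, bounded subsets of $C_c^\infty(G)$ are bounded in $A(G)$.
\end{enumerate}
A multiplier is a function $\phi$ with $\phi A(G)\subseteq A(G)$. It is continuous, and $M_\phi$ is bounded. If $G$ is compact, then $\|M_\phi\|=\|\phi\|_{A(G)}$.

\subsection{Coadjoint orbits and commutators}

Let $G$ be a Lie group, fix an inner product on $\fg$, and put $\fn=[\fg,\fg]$. We denote by $\xi'$ the restriction of $\xi\in\fg^*$ to $\fn$. The integer $2d(\xi)$ is the rank of the alternating form $(X,Y)\mapsto\xi([X,Y])$. It depends only on $\xi'$, it is lower semicontinuous, and it is positive exactly when $\xi'\neq0$.

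The next lemma will reduce Theorem A to Lie groups.

\begin{lemma}\label{lem:comm}
Let $G$ be a locally compact group. Then $G'$ is the closed subgroup generated by the elements $\iota(\exp Z)$, where $\iota\colon L\to G$ is a continuous homomorphism from a connected Lie group with Lie algebra $\fl$, and $Z\in[\fl,\fl]$. If $G$ is a Lie group, it is enough to take $L=G_0$.
\end{lemma}

\begin{proof}
The commutator subgroup of a connected Lie group $L$ is generated by $\exp[\fl,\fl]$. This gives the last assertion and shows that all the listed elements lie in $G'$.

For the converse we may assume that $G$ is connected. By Iwasawa's splitting theorem \cite{Iw,HM08}, $G=K\iota(L)$, where $K$ is a compact normal subgroup, $\iota$ is a continuous homomorphism from a connected Lie group $L$, and $\iota(L)$ commutes with $K$. The closure of $K_0\iota(L)$ is normal in $G$. The corresponding quotient is connected and is a quotient of the profinite group $K/K_0$, so it is trivial. Hence $[K_0,K_0]\,\iota([L,L])$ is dense in $G'$. Finally, $[K_0,K_0]$ is a continuous homomorphic image of a product of compact connected simple Lie groups \cite[Chapter 9]{HM}. The finite subproducts are dense in that product, and their Lie algebras are perfect.
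\end{proof}

\subsection{Increments of the argument}

\begin{lemma}\label{lem:phase}
Let $\psi\colon[0,\tau]\to\R$ be continuous, $f=e^{i\psi}$ and $t_k=2^{-k}\tau$. Then
\[
|\psi(\tau)-\psi(0)|\leq\pi+\pi\sum_{k\geq1}\sum_{j=0}^{2^k-1}\bigl|f((j+1)t_k)-f(jt_k)\bigr|^2.
\]
\end{lemma}

\begin{proof}
For $I=[a,b]$, let $\delta(I)\in(-\pi,\pi]$ be the argument of $f(b)/f(a)$. Let $s_k$ be the sum of $\delta(I)$ over the dyadic intervals of length $t_k$. Then $|s_0|\leq\pi$, and $s_k=\psi(\tau)-\psi(0)$ for large $k$ by uniform continuity. If $I_1,I_2$ are the halves of $I$, then $\delta(I)-\delta(I_1)-\delta(I_2)\in\{0,\pm2\pi\}$. This number vanishes unless some half has $|\delta(I_i)|\geq\pi/2$. In that case the increment of $f$ over that half has squared modulus at least $2$. Thus $|s_k-s_{k-1}|$ is at most $\pi$ times the inner sum in the statement.
\end{proof}

\section{Coefficients of unitary representations of Lie groups}\label{sec:coeff}

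In this section $G$ is a Lie group of dimension $D$ with non-Abelian Lie algebra, and $\pi$ is a unitary representation of $G$. For $X\in\fg$, let $S_X$ be the self-adjoint operator with $\pi(\exp tX)=e^{itS_X}$. Implied constants may depend on $G$ and on fixed data, such as a compact set, a cone, a direction $Z$ or an order of differentiation. They never depend on $\pi$, on the vectors, or on the parameters $h,\xi,\lambda,\Lambda$.

\subsection{Localized vectors}

Fix $0<h_0\leq1$ such that $\exp$ is a diffeomorphism on $\{|x|<3h_0\}$, and let $0<h\leq h_0$. A \emph{window} is a smooth function $\vartheta$ on $\fg$ supported in $\{|x|\leq h\}$. We put
\[
\|\vartheta\|_{(k)}=\max_{|\alpha|\leq k}h^{D/2+|\alpha|}\sup|\partial^\alpha\vartheta|,
\qquad
P(\vartheta,\xi)=\int_\fg\vartheta(x)e^{-i\xi(x)}\pi(\exp x)\,dx.
\]
The measure $d\xi$ on $\fg^*$ is normalized so that Plancherel's theorem holds. For a vector $v$, define the lower semicontinuous function
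\[
v^*(\xi)=\sup\{\|P(\vartheta,\xi)v\|:\ \|\vartheta\|_{(D+1)}\leq1\}.
\]

\begin{lemma}\label{lem:max}
$\int_{\fg^*}v^*(\xi)^2\,d\xi\lesssim\|v\|^2$.
\end{lemma}

\begin{proof}
Let $\gamma$ be $h^{-D/2}$ times the indicator function of $\{|x|\leq h\}$, and define $P(\gamma,\xi)$ by the same formula. Plancherel's theorem for vector-valued functions gives $\int\|P(\gamma,\xi)v\|^2d\xi\lesssim\|v\|^2$. If $\|\vartheta\|_{(D+1)}\leq1$, Fourier inversion gives
\[
\vartheta(x)=\gamma(x)\int c(\zeta)e^{i\zeta(x)/h}\,d\zeta,\qquad|c(\zeta)|\lesssim(1+|\zeta|)^{-D-1}.
\]
Hence $v^*(\xi)\lesssim\int(1+|\zeta|)^{-D-1}\|P(\gamma,\xi-\zeta/h)v\|\,d\zeta$, and Minkowski's inequality finishes the proof.
\end{proof}

The vector $P(\vartheta,\xi)v$ is a simultaneous approximate eigenvector of all the operators $S_X$. The error is governed by
\[
\rho=\rho(\xi)=h^{-1}+h|\xi'|.
\]
It will matter that $\rho$ involves only $\xi'$.

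\begin{lemma}\label{lem:commute}
Given $X\in\fg$, $\xi\in\fg^*$ and a window $\vartheta$, there are windows $\vartheta_1,\vartheta_2$ such that $\|\vartheta_i\|_{(k)}\lesssim\rho\,|X|\,\|\vartheta\|_{(k+1)}$ for each $k$, and
\[
(S_X-\xi(X))P(\vartheta,\xi)=P(\vartheta_1,\xi),\qquad
P(\vartheta,\xi)(S_X-\xi(X))=P(\vartheta_2,\xi).
\]
The first identity holds on all vectors, and the second on the domain of $S_X$.
\end{lemma}

\begin{proof}
In exponential coordinates, left multiplication by $\exp tX$ is the flow of the vector field
\[
V(x)=\frac{\ad x}{e^{\ad x}-1}\,X=X+R(x).
\]
Here $R$ is smooth, depends linearly on $X$, takes its values in $\fn$, and vanishes at $0$. Changing variables by this flow, we see that $\pi(\exp tX)P(\vartheta,\xi)$ is differentiable in norm at $t=0$, with derivative
\[
-\int\operatorname{div}(\vartheta e^{-i\xi}V)(x)\,\pi(\exp x)\,dx
=i\xi(X)P(\vartheta,\xi)+P\bigl(i\xi(R)\vartheta-\operatorname{div}(\vartheta V),\xi\bigr).
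\]
On the support of $\vartheta$ we have $|\partial^\alpha\xi(R)|\lesssim h^{1-|\alpha|}|\xi'||X|$. Therefore
\[
\|\xi(R)\vartheta\|_{(k)}\lesssim h|\xi'||X|\|\vartheta\|_{(k)},\qquad
\|\operatorname{div}(\vartheta V)\|_{(k)}\lesssim h^{-1}|X|\|\vartheta\|_{(k+1)}.
\]
This proves the first identity. The second follows in the same way from right multiplication, for which $V(x)=\frac{\ad x}{1-e^{-\ad x}}X$.
\end{proof}

The dimension of the orbits enters in the next estimate.

\begin{proposition}\label{prop:orbit}
Let $K\subseteq G$ be compact. Let $\mathcal C\subseteq\fn^*$ be a closed cone such that $d(\xi)\geq k\geq1$ whenever $\xi'\in\mathcal C\setminus\{0\}$. Then, for every $\xi$ with $\xi'\in\mathcal C$, every window $\vartheta$ and all vectors $v,w$,
\[
\int_K|\ip{\pi(g)P(\vartheta,\xi)v}{w}|^2\,dg\lesssim
\Bigl(\frac{\rho}{\rho+|\xi'|}\Bigr)^{2k}\|\vartheta\|_{(2D+2)}^2\,v^*(\xi)^2\,\|w\|^2.
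\]
\end{proposition}

\begin{proof}
Assume that $\|\vartheta\|_{(2D+2)}=1$, and put $y=P(\vartheta,\xi)v$. Since $\|y\|\leq v^*(\xi)$, we may assume that $|\xi'|\geq\rho$. We may also replace $K$ by a small compact neighbourhood $U$ of $e$. Indeed, finitely many sets $g_jU$ cover $K$, and each $g_j$ can be absorbed into $w$.

\emph{Step 1: reduction to a diagonal coefficient.} Consider the operator $Tf=\int_Uf(g)\pi(g)y\,dg$ on $L^2(U)$. We have $T^*w(g)=\ip{w}{\pi(g)y}$, and $T^*T$ has the Hermitian kernel $\ip{\pi(g^{-1}g')y}{y}$. Schur's test gives
\begin{equation}\label{eq:schur}
\int_U|\ip{\pi(g)y}{w}|^2\,dg\leq\|w\|^2\int_{U^{-1}U}|\ip{\pi(g)y}{y}|\,dg.
\end{equation}

\emph{Step 2: concentration near the stabilizer.} Put $N=2k+1\leq D+1$. Iterating Lemma~\ref{lem:commute}, we get
\[
\|(S_X-\xi(X))^jy\|\lesssim(\rho|X|)^j\,v^*(\xi)\qquad(0\leq j\leq N,\ X\in\fg).
\]
Let $g\in U^{-1}U$ and $|X|=1$, and put $Y=\Ad_{g^{-1}}X$, $a=\xi(X)$ and $b=\xi(Y)$. Then $|Y|\lesssim1$ and $(S_X-b)^j\pi(g)y=\pi(g)(S_Y-b)^jy$. Expanding $(b-a)^N=((S_X-a)-(S_X-b))^N$ gives
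\[
(b-a)^N\ip{\pi(g)y}{y}=\sum_{j=0}^N(-1)^j\binom Nj\ip{(S_X-b)^j\pi(g)y}{(S_X-a)^{N-j}y}.
\]
The right-hand side is $O(\rho^Nv^*(\xi)^2)$. Choosing $X$ so as to maximize $|b-a|$, we obtain
\begin{equation}\label{eq:decay}
|\ip{\pi(g)y}{y}|\lesssim\bigl(1+|\xi\circ\Ad_{g^{-1}}-\xi|/\rho\bigr)^{-N}v^*(\xi)^2.
\end{equation}

\emph{Step 3: the volume of the approximate stabilizer.} Put
\[
F(x)=(\xi\circ e^{-\ad x}-\xi)/|\xi'|.
\]
Since $e^{-\ad x}X-X\in\fn$, the map $F$ depends only on $\xi'/|\xi'|$, which ranges over a compact set. Its differential at $0$ is $x\mapsto-\xi([x,\cdot])/|\xi'|$, which has rank at least $2k$. By compactness there are $c,r>0$, independent of $\xi$, with the following two properties. There is a subspace $E\subseteq\fg$ of dimension $2k$, depending on $\xi$, on which $|dF_0(x)|\geq2c|x|$; and $\|dF_x-dF_0\|\leq c$ for $|x|\leq r$.

It follows that $|F(x)-F(x')|\geq c|x-x'|$ whenever $|x|,|x'|\leq r$ and $x-x'\in E$. Fubini's theorem then shows that $\{|x|\leq r:|F(x)|\leq\varepsilon\}$ has measure $O(\varepsilon^{2k})$. Take $r\leq h_0$, and take $U$ so small that $U^{-1}U\subseteq\exp\{|x|\leq r\}$. By \eqref{eq:decay},
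\[
\int_{U^{-1}U}|\ip{\pi(g)y}{y}|\,dg\lesssim v^*(\xi)^2\sum_{j\geq0}2^{-jN}\Bigl(\frac{2^j\rho}{|\xi'|}\Bigr)^{2k}
\lesssim\Bigl(\frac{\rho}{|\xi'|}\Bigr)^{2k}v^*(\xi)^2.
\]
Together with \eqref{eq:schur}, this proves the proposition.
\end{proof}

\subsection{Smoothness along the derived algebra}

For the rest of the section, $d=d(G)$ and $Z\in\fn$ is fixed. We also fix a real function $\beta\in C_c^\infty(\fg)$, supported in the unit ball, with $\int\beta^2=1$. The \emph{standard window} is $\vartheta_h(x)=h^{-D/2}\beta(x/h)$. If $u(g)=\ip{\pi(g)v}{w}$, then
\begin{equation}\label{eq:fbi}
\ip{\pi(g)P(\vartheta_h,\xi)v}{w}=\int_\fg\vartheta_h(x)u(g\exp x)e^{-i\xi(x)}\,dx.
\end{equation}

\begin{proposition}\label{prop:key}
Let $K\subseteq G$ be compact and $\lambda\geq1$. If $v$ belongs to the spectral subspace of $S_Z$ for the set $\{|s|\geq\lambda\}$, then, for every $w$,
\[
\int_K|\ip{\pi(g)v}{w}|^2\,dg\lesssim\lambda^{-d}\|v\|^2\|w\|^2.
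\]
\end{proposition}

\begin{proof}
Take $h=h_0\lambda^{-1/2}$ and $K_1=K\exp\{|x|\leq h_0\}$, and put
\[
I(\xi)=\int_{K_1}|\ip{\pi(g)P(\vartheta_h,\xi)v}{w}|^2\,dg.
\]
For $|x|\leq h_0$ we have $K\subseteq K_1\exp x$, and the modular function is comparable to $1$ at $\exp x$. So \eqref{eq:fbi} and Plancherel's theorem give
\[
\int_{\fg^*}I(\xi)\,d\xi=\int_\fg\vartheta_h(x)^2\int_{K_1}|u(g\exp x)|^2\,dg\,dx\gtrsim\int_K|u(g)|^2\,dg.
\]
We estimate $I(\xi)$ by Proposition~\ref{prop:orbit}, with $\mathcal C=\fn^*$ and $k=d$.

If $|\xi'|\geq\lambda$, then $\rho/|\xi'|\lesssim\lambda^{-1/2}$, and hence $I(\xi)\lesssim\lambda^{-d}v^*(\xi)^2\|w\|^2$.

If $|\xi'|<\lambda$, then $\rho\lesssim\lambda^{1/2}$. Write $v=S_Z^dv_1$ with $\|v_1\|\leq\lambda^{-d}\|v\|$. As $Z\in\fn$, we have $|\xi(Z)|\lesssim|\xi'|$. Applying the second identity of Lemma~\ref{lem:commute} $d$ times, we get $P(\vartheta_h,\xi)v=P(\vartheta,\xi)v_1$ for a window with $\|\vartheta\|_{(2D+2)}\lesssim(\rho+|\xi'|)^d$. Therefore
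\[
I(\xi)\lesssim\rho^{2d}v_1^*(\xi)^2\|w\|^2\lesssim\lambda^dv_1^*(\xi)^2\|w\|^2.
\]
Now integrate both bounds, using Lemma~\ref{lem:max} for $v$ and for $v_1$.
\end{proof}

\begin{theorem}\label{thm:smooth}
Assertions 1 and 2 of Theorem C hold.
\end{theorem}

\begin{proof}
Write $u(g)=\ip{\pi(g)v}{w}$ with $\|v\|\|w\|=\|u\|_{B(G)}$. Let $v_0$ be the spectral component of $v$ for $|S_Z|<2$, and for $j\geq1$ let $v_j$ be the component for $2^j\leq|S_Z|<2^{j+1}$. The function $\Delta_t^mu$ is the coefficient obtained by replacing $v$ with $(e^{itS_Z}-1)^mv$, and this operator preserves the spectral subspaces. Proposition~\ref{prop:key}, and the trivial bound when $j=0$, give for $t>0$
\begin{equation}\label{eq:diff}
\|\Delta_t^mu\|_{L^2(K)}\lesssim\|w\|\sum_{j\geq0}2^{-jd/2}\min(1,2^jt)^m\|v_j\|.
\end{equation}
Put $\kappa(s)=\min(s^{-d/2},s^{m-d/2})$. The right-hand side of \eqref{eq:diff} equals $t^{d/2}\|w\|\sum_j\kappa(2^jt)\|v_j\|$. Since $m>d/2$, the sum $\sum_{j\in\mathbb Z}\kappa(2^j\tau)$ is bounded uniformly in $\tau>0$. With $t_k=2^{-k}\tau$, Young's inequality for sequences yields
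\[
\sum_{k\geq1}t_k^{-d}\|\Delta_{t_k}^mu\|_{L^2(K)}^2\lesssim\|w\|^2\sum_j\|v_j\|^2=\|u\|_{B(G)}^2.
\]
Integration against $d\tau/\tau$ over $[1,2]$ proves assertion 1.

Suppose now that $\fg=\fn$, and let $Z\neq0$. Around a given point, choose coordinates in which the left-invariant vector field $Z$ is $\partial_1$. Let $\chi$ be a smooth cutoff supported in this chart. By (F3), assertion 1 applies to $\chi u$, and Plancherel's theorem in the chart gives $\int|\zeta_1|^d|\widehat{\chi u}(\zeta)|^2d\zeta<\infty$. Thus $u$ is microlocally in $H^{d/2}$ at every covector that does not annihilate $Z$. This property is independent of the coordinates, and a distribution that has it at all nonzero covectors lies in $H^{d/2}_{\loc}$ \cite[Section 18.1]{Ho}. It remains to let $Z$ run through a basis of $\fg$.
\end{proof}

For the application to multipliers we need a version in which the low frequencies are controlled by the supremum norm.

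\begin{corollary}\label{cor:interp}
Fix a compact set $K\subseteq G$ and $\tau>0$, and put $t_k=2^{-k}\tau$. For all $u\in B(G)$ and $\Lambda\geq1$,
\[
\sum_{k\geq1}t_k^{-1}\|\Delta_{t_k}u\|_{L^2(K)}^2\lesssim\Lambda\|u\|_\infty^2+\Lambda^{1-d}\|u\|_{B(G)}^2.
\]
\end{corollary}

\begin{proof}
We keep the notation of the last proof. Let $\sigma\in C_c^\infty(\R)$ satisfy $0\leq\sigma\leq1$ and $\sigma=1$ on $[-1,1]$. Split $u=u^\flat+u^\sharp$, where $u^\flat$ is the coefficient obtained by replacing $v$ with $\sigma(S_Z/\Lambda)v$.

For a fixed Schwartz function $\omega$ we have $u^\flat(g)=\int\Lambda\omega(\Lambda s)u(g\exp sZ)\,ds$. Hence $|\Delta_tu^\flat|\lesssim\min(1,\Lambda t)\|u\|_\infty$. Since $\sum_kt_k^{-1}\min(1,\Lambda t_k)^2\lesssim\Lambda$, this accounts for the first term.

The vector defining $u^\sharp$ has no $j$-th component unless $2^{j+1}>\Lambda$, and for such $j$ we have $2^{-jd/2}\lesssim\Lambda^{(1-d)/2}2^{-j/2}$. The estimate \eqref{eq:diff} is valid for every $m\geq1$. With $m=1$ it gives
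\[
t^{-1/2}\|\Delta_tu^\sharp\|_{L^2(K)}\lesssim\Lambda^{(1-d)/2}\|w\|\sum_j\min\bigl((2^jt)^{-1/2},(2^jt)^{1/2}\bigr)\|v_j\|.
\]
Young's inequality now gives the second term.
\end{proof}

\section{The powers of a unimodular multiplier}\label{sec:growth}

\subsection{Lie groups}

The lower bounds are local, and we state them in a form that can be transported by homomorphisms.

\begin{theorem}\label{thm:local}
Let $G$ be a Lie group with non-Abelian Lie algebra and let $\phi\colon G\to\T$ be continuous. Let $f\in B(G)$ satisfy $f(e)\neq0$ and $f\phi^n\in B(G)$ for all $n\geq1$.
\begin{enumerate}
\item[(i)] If $Z\in\fn$ and $t\mapsto\phi(\exp tZ)$ is not constant near $0$, then $\|f\phi^n\|_{B(G)}\geq cn^{d(G)/2}$ for some $c>0$ and all $n\geq1$.
\item[(ii)] If $\phi=e^{i\psi}$ near $e$, where $\psi$ is of class $C^1$ and has differential $\xi_0$ at $e$, then $\|f\phi^n\|_{B(G)}\geq cn^{d(\xi_0)/2}$ for some $c>0$ and all $n\geq1$.
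\end{enumerate}
\end{theorem}

\begin{proof}
By (F2) we may assume that $f=1$ on an open neighbourhood $W$ of $e$. We may also assume that $\phi=e^{i\psi}$ on $W$, with $\psi$ continuous. Put $u_n=f\phi^n$. As $\|u_n\|_{B(G)}\geq1$, only large $n$ need to be considered.

(i) After changing the sign of $Z$ if necessary, choose $\tau>0$ with $\exp([0,\tau]Z)\subseteq W$ and $\psi(\exp\tau Z)\neq\psi(e)$. Choose a compact neighbourhood $U$ of $e$ such that $K=U\exp([0,\tau]Z)$ is contained in $W$ and $|\psi(g\exp\tau Z)-\psi(g)|$ is bounded below on $U$. Apply Lemma~\ref{lem:phase} to $t\mapsto n\psi(g\exp tZ)$ and integrate over $g\in U$. Each of the $2^k$ terms of level $k$ contributes $O(\|\Delta_{t_k}u_n\|_{L^2(K)}^2)$. By Corollary~\ref{cor:interp}, with $d=d(G)$,
\[
n\lesssim1+\sum_{k\geq1}2^k\|\Delta_{t_k}u_n\|_{L^2(K)}^2\lesssim\Lambda+\Lambda^{1-d}\|u_n\|_{B(G)}^2\qquad(\Lambda\geq1).
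\]
Take $\Lambda=\varepsilon n$, with $\varepsilon$ so small that the first term on the right is absorbed by the left-hand side. We obtain $n^d\lesssim\|u_n\|_{B(G)}^2$.

(ii) We may assume that $k=d(\xi_0)\geq1$. Choose $\varepsilon>0$ such that $\xi'\neq0$ and $d(\xi)\geq k$ whenever $|\xi-\xi_0|\leq2\varepsilon$. Let $\mathcal C$ be the closed cone generated by the restrictions $\xi'$ of these functionals. Put $h=h_0n^{-1/2}$, and write $u_n(g)=\ip{\pi(g)v}{w}$ with $\|v\|\|w\|=\|u_n\|_{B(G)}$.

There is a compact neighbourhood $K$ of $e$ with the following property. For $g\in K$ and large $n$, the gradient of $x\mapsto\psi(g\exp x)$ stays within $\varepsilon$ of $\xi_0$ on $\{|x|\leq h\}$. The function
\[
x\longmapsto\vartheta_h(x)u_n(g\exp x)e^{-in\xi_0(x)}
\]
then has $L^2$ norm $1$, and its gradient has $L^2$ norm at most $\varepsilon n+O(\sqrt n)$. Put $\Omega=\{\xi:|\xi-n\xi_0|\leq2\varepsilon n\}$. By \eqref{eq:fbi}, Plancherel's theorem and Chebyshev's inequality,
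\[
\int_\Omega|\ip{\pi(g)P(\vartheta_h,\xi)v}{w}|^2\,d\xi\geq\tfrac12\qquad(g\in K,\ n\text{ large}).
\]
On $\Omega$ we have $\xi'\in\mathcal C$, $|\xi'|\asymp n$ and $\rho\asymp\sqrt n$. Integrating over $K$ and using Proposition~\ref{prop:orbit} and Lemma~\ref{lem:max}, we conclude that $1\lesssim n^{-k}\|v\|^2\|w\|^2$.
\end{proof}

Assertions 1 and 2 of Theorem B follow by applying Theorem~\ref{thm:local} to $g\mapsto\phi(g_0g)$ and $f(g)=u(g_0g)$. The existence of $g_0$ in assertion 1 is shown in the next proof.

\subsection{Locally compact groups}\label{sub:lc}

\begin{proof}[Proof of the lower bound in Theorem A]
The set of $x\in G$ such that $\phi(gx)=\phi(g)$ for all $g$ is a closed subgroup, and it does not contain $G'$. By Lemma~\ref{lem:comm} there are a continuous homomorphism $\iota\colon L\to G$ from a connected Lie group, an element $Z\in[\fl,\fl]$ and a point $g\in G$ such that $t\mapsto\phi(g\iota(\exp tZ))$ is not constant. If $G$ is a Lie group, we may take $L=G_0$. Let $t_0$ be a point near which this function is not constant, and put $g_0=g\iota(\exp t_0Z)$.

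Given $u\in A(G)$ with $u(g_0)\neq0$, define $f(l)=u(g_0\iota(l))$ and $\tilde\phi(l)=\phi(g_0\iota(l))$. By (F1) and Theorem~\ref{thm:local}(i),
\[
\|M_\phi^nu\|_{A(G)}\geq\|f\tilde\phi^n\|_{B(L)}\geq cn^{d(L)/2}\geq c\sqrt n.\qedhere
\]
\end{proof}

The subgroup $G'$ cannot be enlarged when $G$ is connected, because the characters of $G$ separate its cosets. This gives a description of $G'$ in terms of multipliers.

\begin{corollary}
Let $G$ be a connected locally compact group. Then $G'$ is the set of all $x\in G$ such that $\phi(x)=\phi(e)$ for every unimodular multiplier $\phi$ with $\liminf_n\|M_\phi^n\|/\sqrt n=0$. In particular, $G=G'$ if and only if $\|M_\phi^n\|\to\infty$ for every non-constant unimodular multiplier.
\end{corollary}

On compact Lie groups, Theorem B and Ohrysko's theorem complement each other.

\begin{corollary}
Let $G$ be a non-Abelian compact connected Lie group and let $\phi\in A(G)$ be unimodular. Exactly one of the following holds.
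\begin{enumerate}
\item[(i)] $\phi$ is affine, and $\|\phi^n\|=1$ for all $n$.
\item[(ii)] $\phi$ is a non-affine function on the torus $G/G'$, and $\|\phi^n\|$ is not $o(\log n)$.
\item[(iii)] $\phi$ does not factor through $G/G'$, and $\|\phi^n\|\geq cn^{d(G)/2}$ for all $n\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only the growth in (ii) remains to be proved. The algebra $A(G/G')$ embeds isometrically in $A(G)$. Suppose that $\|\phi^n\|=o(\log n)$. By \cite[Theorem 1.1]{Oh}, a continuous map $\T\to\T$ with this property is affine, so $\phi$ is affine on every coset of each coordinate circle of the torus. By continuity the winding number does not depend on the coset, and induction on the dimension shows that $\phi$ is affine.
\end{proof}

\section{Sharpness of the exponents}\label{sec:sharp}

\subsection{A phase attached to each coadjoint orbit}

We obtain slowly growing phases from coefficients of two vectors concentrated along transversal Lagrangian submanifolds of an orbit.

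\begin{proposition}\label{prop:lagr}
Let $G$ be a Lie group and let $\xi\in\fg^*$ have $k=d(\xi)\geq1$. There are an open neighbourhood $W$ of $e$ and a real function $\psi\in C^\infty(W)$, with differential $\xi$ at $e$, such that
\[
\|ue^{in\psi}\|_{A(G)}=O(n^{k/2})\qquad\text{for every }u\in C_c^\infty(W).
\]
\end{proposition}

\begin{proof}
Let $\alpha$ be the left-invariant $1$-form with $\alpha_e=-\xi$. Up to sign, $d\alpha$ is the pullback to $G$ of the symplectic form of the orbit of $\xi$. By Darboux's theorem there is a submersion $(F_1,F_2)$ from a neighbourhood of $e$ into $\R^k\times\R^k$, vanishing at $e$, with $d\alpha=\sum_jdF_{1,j}\wedge dF_{2,j}$. In particular, $\alpha$ restricts to a closed form on each submanifold $\Sigma_i=\{F_i=0\}$.

Near $e$ there are therefore smooth real functions $\theta_i$ with $d\theta_i=\alpha$ at all points of $\Sigma_i$. To see this, take coordinates $(s,z)$ with $\Sigma_i=\{z=0\}$, take a primitive of the restriction of $\alpha$ to $\Sigma_i$, and add $\sum_j\alpha(\partial_{z_j})(s,0)\,z_j$.

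Choose a smooth map $Y$ into $\R^{D-2k}$, where $D=\dim G$, such that $Y(e)=0$ and $(Y,F_1,F_2)$ is a chart at $e$. For $g$ near $e$, the formula
\[
(y,z)=(y,z_1,z_2)=\bigl(Y(x),F_1(g^{-1}x),F_2(x)\bigr)
\]
still defines coordinates for $x$ near $e$. Their inverse $x(g,y,z)$ is smooth on a product of small balls. Put
\[
\Phi(g,y,z)=\theta_1(g^{-1}x)-\theta_2(x),\qquad x=x(g,y,z).
\]
When $z=0$, we have $g^{-1}x\in\Sigma_1$ and $x\in\Sigma_2$. At such points the differential of $x\mapsto\theta_1(g^{-1}x)-\theta_2(x)$ is $\alpha-\alpha=0$, by left invariance. So $\Phi(g,y,0)$ does not depend on $y$; we call it $\psi(g)$. Moreover,
\[
\Phi(g,y,z)=\psi(g)+Q_{g,y,z}(z),
\]
where $Q_{g,y,z}$ is a real quadratic form whose coefficients are smooth in $(g,y,z)$. The vanishing of the differential in $x$ also shows that $\psi$ has the same differential at $e$ as $g\mapsto\theta_1(g^{-1})$, namely $-\alpha_e=\xi$.

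Let $\chi\geq0$ be a smooth cutoff with very small support and $\chi(e)=1$. Let $b\in C_c^\infty(\R^k)$ be nonnegative and nonzero. For a small $\varepsilon>0$, define
\[
a_i(x)=n^{k/4}\chi(x)\,b\bigl(\sqrt n\,F_i(x)/\varepsilon\bigr)\,e^{in\theta_i(x)}\qquad(i=1,2).
\]
These functions are bounded in $L^2(G)$ uniformly in $n$. Hence the coefficients $c_n(g)=\int a_1(g^{-1}x)\overline{a_2(x)}\,dx$ are bounded in $A(G)$.

For $g$ near $e$, pass to the coordinates $(y,z)$ and substitute $z=\delta\zeta$, where $\delta=\varepsilon/\sqrt n$. We find $c_n(g)=\varepsilon^{2k}n^{-k/2}e^{in\psi(g)}J_n(g)$, where
\[
J_n(g)=\iint\mu(g,y,\delta\zeta)\,b(\zeta_1)b(\zeta_2)\exp\bigl(i\varepsilon^2Q_{g,y,\delta\zeta}(\zeta)\bigr)\,dy\,d\zeta.
\]
Here $\mu\geq0$ is the product of the two cutoffs and the Jacobian. It is smooth and compactly supported in $(y,z)$, and $\mu(e,0,0)>0$.

Fix $\varepsilon$ so small that the phase in $J_n$ has modulus at most $1$ and that $\delta\zeta$ stays close to $0$. Then $\operatorname{Re}J_n\geq c>0$ on a neighbourhood $W$ of $e$, for all $n\geq1$. All derivatives of $J_n$ are bounded on $W$ uniformly in $n$. For $u\in C_c^\infty(W)$, the functions $u/J_n$ are therefore bounded in $A(G)$, by (F3). The identity $ue^{in\psi}=\varepsilon^{-2k}n^{k/2}c_n\cdot(u/J_n)$ completes the proof.
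\end{proof}

Multiply $\psi$ by a cutoff equal to $1$ near $e$. Then $\phi=e^{i\psi}\in1+C_c^\infty(G)$ is a multiplier. Every $u\in A(G)$ supported close enough to $e$ equals $uu_0$ for a fixed smooth $u_0$ to which the proposition applies, so $\|M_\phi^nu\|=O(n^{k/2})$. Together with Theorem~\ref{thm:local}(ii), this proves assertion 3 of Theorem B. If $d(\xi)=d(G)$, this $\phi$ satisfies the hypothesis of assertion 1 at $g_0=e$, because $\xi'\neq0$.

\begin{corollary}\label{cor:sobsharp}
Assertion 3 of Theorem C holds.
\end{corollary}

\begin{proof}
Take $\psi$ as above, with $d(\xi)=d(G)$. Take a nonzero $u\in C_c^\infty(W)$ supported in a chart on which $d\psi$ does not vanish. Integration by parts shows that, for some $c>0$, the $L^2$ mass of the Fourier transform of $ue^{in\psi}$ on $\{|\zeta|\leq cn\}$ tends to $0$. Thus $\|ue^{in\psi}\|_{H^s}\gtrsim n^s$ for $s>0$. If $A(G)\subseteq H^s_{\loc}(G)$, the closed graph theorem gives $n^s\lesssim n^{d(G)/2}$, and so $s\leq d(G)/2$.
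\end{proof}

\subsection{The rotation groups}

The centralizer of a nonzero element of $\mathfrak{so}(m)$ is contained in a copy of $\mathrm U(j)\times\SO(m-2j)$ with $1\leq j\leq m/2$, and each of these groups occurs as a centralizer. The corresponding orbit has dimension $2j(m-2j)+j(j-1)$. This expression is concave in $j$, and for $m\neq4,6$ its minimum is attained at $j=1$. Hence $d(\SO(m))=m-2$ for $m\geq3$, $m\neq4,6$. Since $\SO(m)'=\SO(m)$, assertion 4 of Theorem B follows from assertion 1 and the next result.

\begin{proposition}\label{prop:sphere}
Let $m\geq3$, fix a unit vector $p\in\R^m$, and let $\theta(g)\in[0,\pi]$ be the angle between $p$ and $gp$. Then $\|e^{in\theta}\|_{A(\SO(m))}\lesssim n^{(m-2)/2}$ for $n\geq1$.
\end{proposition}

\begin{proof}
Put $q=m-1$, and regard functions of $\theta$ as zonal functions on the sphere $S^q$. On them the Laplacian is $\mathcal Lf=f''+(q-1)\cot\theta\,f'$. The spherical functions $\omega_\ell$ have norm $1$ in $A(\SO(m))$. They satisfy $\mathcal L\omega_\ell=-\mu_\ell\omega_\ell$ with $\mu_\ell=\ell(\ell+q-1)$, and $\|\omega_\ell\|_2^{-2}=d_\ell\asymp(1+\ell)^{q-1}$.

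Let $a\geq0$ and $b\geq1+\sqrt a$. For $R\geq b$, the sum of the $d_\ell$ with $|\mu_\ell-a|\leq R$ is $O(R(a+R)^{(q-2)/2})$. Summing over $R=2^jb$, we get
\[
\sum_\ell d_\ell\,(1+|\mu_\ell-a|/b)^{-2q}\lesssim b(a+b)^{(q-2)/2}.
\]
By the Cauchy--Schwarz inequality, every smooth zonal function $f$ therefore satisfies
\begin{equation}\label{eq:zonal}
\|f\|_A\lesssim b^{1/2}(a+b)^{(q-2)/4}\bigl(\|f\|_2+b^{-q}\|(\mathcal L+a)^qf\|_2\bigr).
\end{equation}

Choose a smooth partition of unity $(\beta_j)_{j\geq0}$ on $(0,\pi)$ such that $\beta_0=1$ near $\pi/2$, the other $\beta_j$ vanish there, $\sin\theta\asymp2^{-j}$ on the support of $\beta_j$, and $|\beta_j^{(r)}|\lesssim2^{jr}$ for each $r$. The support of $\beta_j$ in $S^q$ has measure $O(2^{-jq})$. Let $\epsilon=1$ on $[0,\pi/2)$ and $\epsilon=(-1)^n$ on $[\pi/2,\pi]$. Then
\[
e^{in\theta}=\sum_{2^j\leq n}\beta_je^{in\theta}+\sum_{2^j>n}\beta_j(e^{in\theta}-\epsilon)+\epsilon\Bigl(1-\sum_{2^j\leq n}\beta_j\Bigr).
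\]

For the first sum we use the identity
\[
(\mathcal L+n^2)(\beta e^{in\theta})=e^{in\theta}\bigl(\beta''+2in\beta'+(q-1)\cot\theta\,(\beta'+in\beta)\bigr).
\]
By iteration, $(\mathcal L+n^2)^q(\beta_je^{in\theta})=O((n2^j)^q)$ when $2^j\leq n$. With $a=n^2$ and $b=2^{j+1}n$, the estimate \eqref{eq:zonal} gives $\|\beta_je^{in\theta}\|_A\lesssim(n2^{-j})^{(q-1)/2}$. The first sum thus has norm $O(n^{(q-1)/2})$.

The $r$-th derivative of the $j$-th term of the second sum is $O(n2^{-j}2^{jr})$. With $a=0$ and $b=4^j$, the estimate \eqref{eq:zonal} bounds the norm of this term by $O(n2^{-j})$. The second sum thus has norm $O(1)$.

The last term is constant near each pole and is supported within distance $O(1/n)$ of the poles. Its derivatives of order $r\geq1$ are $O(n^r)$ and are supported where $\sin\theta\asymp1/n$. By \eqref{eq:zonal} with $a=0$ and $b=n^2$, its norm is $O(1)$. Since $q-1=m-2$, the proof is complete.
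\end{proof}

\end{document}
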